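\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\calA{{\mathcal A}}
\def\calC{{\mathcal C}}
\def\calL{{\mathcal L}}
\def\calN{{\mathcal N}}
\def\Mix{\operatorname{Mix}}
\def\tr{\operatorname{tr}}
\def\ip#1{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Milnor fiber monodromy of large arrangements]
{The Papadima--Suciu vanishing conjecture for Milnor fibers of large
hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

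\begin{abstract}
Let $F$ be the Milnor fiber of a reduced central arrangement of $d$ complex
hyperplanes of rank at least three. Papadima and Suciu conjectured that the
monodromy on $H^1(F,\CC)$ has no eigenvalue whose order is a prime power
greater than four. Xie, Yu and Zheng excluded all orders greater than five.
We exclude the remaining order, five, as soon as $d$ exceeds an absolute
constant. Nothing is assumed about multiplicities or the field of definition.
The conjecture therefore holds for all but finitely many intersection
lattices.

The proof shows that a large counterexample would be exactly periodic near a
typical multiple point, and that the periodic pattern could never end.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q=H_1\cdots H_d$ be a product of pairwise non-proportional linear forms
on $\CC^n$. Multiplication by $e^{2\pi i/d}$ acts on the Milnor fiber
$F=Q^{-1}(1)$ and splits its cohomology into eigenspaces
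$H^i(F,\CC)_\lambda$. For generic arrangements these were found by Orlik and
Randell \cite{OR}. Walther \cite{Wa} showed that the degrees occurring in the
top cohomology give roots of the Bernstein--Sato polynomial of $Q$, and so
determined its roots in the generic case. In that case all eigenspaces with
$\lambda\ne1$ sit in the top degree.

For other arrangements even $H^1(F,\CC)$ is not understood. In rank two every
root of unity can be an eigenvalue on it. In higher rank only the orders
$1,2,3,4$ have been observed. As part of their conjectural formula for
$H^1(F,\CC)$, Papadima and Suciu \cite[Conjecture 1.9]{PS} predicted that no
other prime power occurs as an order. They proved the formula for line
arrangements with only double and triple points. Recently Xie, Yu and Zheng
\cite{XYZ} combined the Hodge index theorem with Hirzebruch's inequality to
exclude every order $\ge6$ in rank at least three. For real arrangements they
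also excluded the order five. Over $\CC$ their inequalities leave room for it,
however large $d$ is.

\begin{thm}\label{thm-main}
There is a constant $d_0$ with the following property. If a reduced central
complex arrangement has rank at least three and $d\ge d_0$ hyperplanes, then
$H^1(F,\CC)_\lambda=0$ for every primitive fifth root of unity $\lambda$.
Hence, by \cite{XYZ}, all eigenvalues on $H^1(F,\CC)$ have order at most four.
\end{thm}

For $n=3$ and $d\ge d_0$ this determines the top cohomology as well: if
$\lambda^d=1$ and $\lambda$ has order at least five, then
$\dim H^2(F,\CC)_\lambda$ is the Euler characteristic of the projective
complement. Our proof uses compactness and gives no value for $d_0$, so the
conjecture remains open for the finitely many lattices with $d<d_0$.

\bigskip

We examine a hypothetical counterexample in balls so small that only boundedly
many lines meet them. Section 2 proves an inequality for translation invariant
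families of lines. Section 3 shows that such families appear when one zooms
out from a typical small ball. In Section 4 we deduce that the arrangement is
locally rigid, and then locally periodic. Section 5 rules out periodicity, and
Section 6 lists what is left open.

Several ideas are borrowed. Looking for small dense pieces of a dense
arrangement goes back to Solymosi \cite{So}. Hermitian methods were used to
bound the rank and the deformations of dense configurations in
\cite{DSW,DGOS}. A related structure theorem for real point sets, in which
projective rigidity also plays a role, is in \cite{CT}. The passage from
independence to translation invariance in Section 3 is in the spirit of
\cite{Ho}, and Subsection 5.2 adapts the Hodge index argument of \cite{XYZ}.

\begin{notn}
A generic three-dimensional section does not change $H^1(F,\CC)$ or its
monodromy. So $\calA$ will be a set of $d$ lines in $\PP^2$, not all through
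one point, with complement $U$. The eigenspaces of $H^1(F,\CC)$ are the
cohomology groups of the rank one local systems on $U$ with equal monodromy
around all lines \cite{CS}. The number of lines through a point $p$ is its
{\em multiplicity} $m_p$.

From Section 3 on we work in a countably saturated ultrapower ${}^*\CC$.
Constants such as $c,C,K,\varepsilon,\delta,\eta$, and those implied by
$O(\cdot)$ and $\asymp$, are standard. Hyperfinite sets carry Loeb measure
\cite{Lo}; measurable sets can be approximated from inside and outside by
internal sets. The closed ball is $B(p,r)$, and $B_r=B(0,r)$.
\end{notn}

\subsection{Colorings}\hfill

\begin{df}
Let a set of lines be colored by elements of $\FF_5$. A point is {\em mixed}
if two lines of different colors pass through it. The coloring is
{\em admissible} at $p$ if $p$ is not mixed, or if $5\mid m_p$ and the colors
of the lines through $p$ add up to zero.
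\end{df}

Two colored sets {\em differ} at a line if it belongs to only one of them, or
to both with different colors. The following facts are immediate.
\begin{enumerate}
\item[(A)] At an admissible mixed point $m_p\ge5$, and for each color at least
two of the lines do not have that color.
\item[(B)] Let two colored sets be admissible at $p$, and let $p$ be mixed in
the first. If they differ at a line of the first set through $p$, then they
differ at a second line through $p$.
\end{enumerate}
The next lemma is a form of the modular bound used in \cite{PS}.

\begin{lem}\label{lem-color}
Suppose that a primitive fifth root of unity is an eigenvalue on
$H^1(F,\CC)$. Then $\calA$ has a non-constant coloring that is admissible
everywhere. Moreover, for some primitive fifth root $\zeta$, the group
$\pi_1(U)$ acts on $\CC$ so that meridians act by maps $z\mapsto\zeta z+b$ and
the local group of each mixed point has no fixed point.
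\end{lem}
\begin{proof}
A nonzero cohomology class gives such an action of $\pi_1(U)$, defined over
$\QQ(\zeta)$ and without a global fixed point. Choose meridians that generate.
After conjugation their translation parts include $0$ and have minimal
$(1-\zeta)$-adic valuation $0$. Reduction modulo $1-\zeta$ is then a
homomorphism $\pi_1(U)\to\FF_5$ that is not constant on meridians. This is the
coloring.

The product of the local meridians at $p$ is central in the local group and
has linear part $\zeta^{m_p}$. If the local group has a fixed point, all local
meridians act alike and $p$ is not mixed. Otherwise the central element acts
trivially, which gives admissibility.
\end{proof}

\subsection{Hermitian metrics}\hfill

For nonzero vectors of a Hermitian space let $P_u$ be the orthogonal
projection onto $\CC u$, and put $s(u,u')=\tr(P_uP_{u'})\in[0,1]$. In dimension
two $P_u=\frac12(I+\sum_kb_k\sigma_k)$, where the $\sigma_k$ are the Pauli
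matrices and $b=b(u)$ is a unit vector in $\RR^3$. Then
$s=\frac12(1+b\cdot b')$. So for vectors $u_i$ in a two-dimensional subspace,
and weights $w_i$ with sum $W$,
\begin{equation}\label{eqn-frame}
\sum_{i\ne j}w_iw_j\,s(u_i,u_j)
=\frac{W^2}2-\sum_iw_i^2+\frac12\Big|\sum_iw_ib_i\Big|^2 .
\end{equation}

We use the radial isotropic position of Barthe and Forster \cite{Ba,Fo}.

\begin{lem}\label{lem-iso}
Let $\nu$ be a probability measure on $\PP(\CC^k)$ that gives mass at most
$i/k$ to each $i$-dimensional subspace. Then there are Hermitian metrics for
which $\int P_u\,d\nu$ is arbitrarily close to $I/k$.
\end{lem}
\begin{proof}
Mixing in a little of the uniform measure makes the inequalities strict. Then
$g\mapsto\int\log(|gu|/|u|)\,d\nu$ is geodesically convex on
$SU_k\backslash SL_k$, with positive slope at infinity along every ray. At a
minimum, $\int P_{gu}\,d\nu=I/k$.
\end{proof}

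\section{An inequality for homogeneous families of lines}

The goal of this section is Proposition \ref{prop-linear}. The following
definition describes what is seen at one point of a translation invariant
family of lines, in $\RR^2$ if $\alpha=1$ and in $\CC^2$ if $\alpha=2$. For unit
covectors, real if $\alpha=1$, put
\[
\kappa(v,v')=\tfrac\pi2|v\wedge v'|\quad(\alpha=1),\qquad
\kappa(v,v')=2|v\wedge v'|^2\quad(\alpha=2).
\]

\begin{df}
A {\em model} consists of two measures. The first is a finite measure $\mu$ on
a standard Borel space of {\em lines}. Each line has a color and a unit
covector $v$, its {\em direction}, taken up to scalars. The second is a measure
$\theta$ on admissibly colored tuples of at least two lines. We require that
mixed tuples have positive measure, and that for all $\varphi\ge0$
\begin{equation}\label{eqn-model}
\int\sum_{i\ne j}\varphi(\ell_i,\ell_j)\,d\theta
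=\iint\varphi\,\kappa\,d\mu\,d\mu .
\end{equation}
\end{df}

The directions in almost every tuple are distinct. We write $\Mix[\,\cdot\,]$
for the integral over the mixed tuples and $m$ for the length of a tuple. Put
$\ip{f,g}=\iint f(\ell)g(\ell')\kappa\,d\mu\,d\mu$, and
$\|f\|=\ip{f,f}^{1/2}$ if $f\ge0$. Sets are identified with their indicator
functions.

There is a map $\psi$ from directions to a real Hilbert space such that
\begin{equation}\label{eqn-kernel}
\kappa=1-\gamma\,b\cdot b'-\psi\cdot\psi' .
\end{equation}
For $\alpha=2$ take $\gamma=1$ and $\psi=0$. For $\alpha=1$ take
$\gamma=\frac23$ and use
$\frac\pi2|\sin t|=1-\sum_{k\ge1}\frac{2\cos2kt}{4k^2-1}$. Thus the form
$\ip{\ ,\ }$ has just one positive square. In particular
$\ip{f,g}^2\ge\ip{f,f}\ip{g,g}$ if $f\ge0$, and $\ip{g,g}\le0$ if $g$ is
orthogonal to the point mass $\delta_v$ at some direction.

\subsection{Counting}\hfill

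\begin{lem}\label{lem-weights}
There is a weight function $w$ on the lines of a model such that
\[
\Mix\Big[\frac{W^2}2-\sum_iw_i^2\Big]\ge\frac{13}{48}\|w\|^2 .
\]
Either $w=1$, or there is a color class $T$ with complement $R$ such that
$w=1$ on $R$, $w=x:=\|R\|^2/\ip{T,R}<1$ on $T$, and $\|w\|^2\le4\|R\|^2$.
\end{lem}
\begin{proof}
Let $T_c$ be the color classes and $n_c$ the number of lines of color $c$ in a
tuple. Put $e_c=\Mix[n_c^2]-\|T_c\|^2$. Pairs of different colors occur only in
mixed tuples, so for $y=\sum y_cT_c$
\[
\ip{y,y}=\Mix\Big[\Big(\sum y_cn_c\Big)^2\Big]-\sum e_cy_c^2 .
\]
By the signature, at most one $e_c$ is negative. If $\sum e_c\ge0$ then
$\Mix[m^2]\ge\|1\|^2$, and $w=1$ works because $m^2/2-m\ge\frac3{10}m^2$.

Let $\sum e_c<0$ and let $T$ be the class with $e_c<0$. Suppose that a tuple
has $a$ lines in $T$ and $k$ in $R$. Then $\ip{T,R}=\Mix[ak]$ and
$\Mix[k(k-1)]\le\|R\|^2\le\Mix[k^2]$. If $\ip{T,R}\le\|R\|^2$, we would get
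\[
\|T\|^2+\|R\|^2\le\frac{\ip{T,R}^2}{\|R\|^2}+\|R\|^2
\le\frac{\Mix[ak]^2}{\Mix[k^2]}+\Mix[k^2]\le\Mix[a^2+k^2],
\]
contrary to $\sum e_c<0$. So $x<1$. Also $x\|T\|\le\|R\|$, whence
$\|w\|^2\le4\|R\|^2$.

Put $h=xa$, so that $\Mix[hk]=\|R\|^2\ge\Mix[k(k-1)]$. It now suffices to show
\[
\tfrac12(h+k)^2-xh-k\ \ge\ \tfrac{13}{12}hk+\tfrac1{12}\big(hk-k(k-1)\big).
\]
The difference of the two sides is $h^2/2-xh-hk/6+(7k^2-13k)/12$. By (A),
$k\ge2$. If $k=2$ then $a\ge3$ and $x\le h/3$, and the difference is at least
$(h-1)^2/6$. If $k\ge3$, use $x\le1$ and $(1+k/6)^2/2\le(7k^2-13k)/12$.
\end{proof}

Call a set $O$ of lines {\em closed} if almost every mixed tuple with two
members in $O$ is contained in $O$.

\begin{lem}\label{lem-closed}
If $O$ is closed and its complement $Z$ has positive measure, then
$\|wO\|\le6\|wZ\|$.
\end{lem}
\begin{proof}
Subscripts select colors. By (A) every line crosses lines of other colors at a
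positive rate. So the mixed tuples meeting $Z$ have positive measure. Each of
them has at most one member in $O$. Hence $\|Z\|>0$, and by (A)
$\mu(Z_{\ne c})>0$ for all $c$. Counting pairs in these tuples gives
\begin{equation}\label{eqn-count}
\ip{Z_{\ne c},O_c}\le\|Z_{\ne c}\|^2,\quad
\ip{Z_c,O_{\ne c}}\le\ip{Z_c,Z_{\ne c}},\quad
\sum_c\ip{Z_c,O_{\ne c}}\le\tfrac13\|Z\|^2 .
\end{equation}
The first inequality implies $\|O_c\|\le\|Z_{\ne c}\|$. (If the latter norm is
zero, both sets are concentrated on one direction.) Since
$ak\le\frac34(a(a-1)+k(k-1))$ for integers with $a+k\ge5$, the tuples inside
$O$ give
\begin{equation}\label{eqn-count2}
\ip{O_c,O_{\ne c}}\le\tfrac34\big(\|O_c\|^2+\|O_{\ne c}\|^2\big).
\end{equation}

Let $w\ne1$, and let $c$ be the color of $T$. Split $\ip{T,R}$ into four terms
according to $O$ and $Z$. By (\ref{eqn-count}) and (\ref{eqn-count2}),
\[
\|R\|^2=x\ip{T,R}\le\tfrac34\big(\|wZ\|^2+\|R\|^2\big)+\|wZ\|^2 .
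\]
Hence $\|wO\|^2\le4\|R\|^2\le28\|wZ\|^2$.

Let $w=1$. Suppose that $\ip{\delta_v,O_c}>3\ip{\delta_v,O_{\ne c}}$ for some
$v$ and $c$. Then $O_{\ne c}-tO_c$ is orthogonal to $\delta_v$ for some
$0\le t<\frac13$, so $\|O_{\ne c}\|^2\le\frac23\ip{O_c,O_{\ne c}}$. Now
(\ref{eqn-count2}) gives $\|O_{\ne c}\|\le\|O_c\|$ and
$\|O\|^2\le5\|O_c\|^2\le5\|Z\|^2$. If there are no such $v$ and $c$, then
$\|Z\|\|O\|\le\ip{Z,O}\le4\sum_c\ip{Z_c,O_{\ne c}}\le\frac43\|Z\|^2$.
\end{proof}

\subsection{A model does not lift}\hfill

A change of metric on $\CC^2$ (a real one if $\alpha=1$) can be compensated by
reweighting $\mu$ so that $\kappa\,d\mu\,d\mu$ is unchanged. If $\mu$ has at
least two directions, minimizing $\int|gv|^\alpha d\mu$ over $g\in SL_2$ gives
a metric in which $\int b\,d\mu=0$. We call it {\em centered}. In a centered
metric
\begin{equation}\label{eqn-third}
\iint\big(s(v,v')-\tfrac13\big)\kappa\,d\mu\,d\mu\le0 .
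\end{equation}
Indeed, let $\mu$ have mass one. For $\alpha=2$ the mean of $s$ with respect to
$\kappa\,d\mu\,d\mu$ is $\frac12(1-|\int bb^Td\mu|^2)\le\frac13$. For $\alpha=1$
the Fourier coefficient of $e^{2ikt}$ in $|\sin t|(\cos2t+\frac13)$ is zero for
$k=0$ and negative for $|k|\ge2$, and centering removes $k=\pm1$.

\begin{rem}\label{rem-circle}
If $\alpha=2$, the directions of a model do not lie on a circle in $\PP^1$.
Otherwise, in a metric centered for $w\mu$, the vectors $b$ span only a plane,
and the mean of $s$ is at most $\frac14$. By (\ref{eqn-frame}) and Lemma
\ref{lem-weights} it is at least $\frac{13}{48}$.
\end{rem}

\begin{prop}\label{prop-linear}
Suppose that the covector of each line of a model is measurably lifted to a
vector $u=(v,y)\in\CC^3$, and that the lifts of almost every mixed tuple span
a plane. Then $y$ is almost everywhere equal to a linear function of $v$.
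\end{prop}
\begin{proof}
Suppose not. For each plane in $\CC^3$ the lines whose lift lies in it form a
closed set $O$, and its complement $Z$ has positive measure. From now on we
absorb $w$ into $\mu$. Then $\|O\|\le6\|Z\|$. By (\ref{eqn-frame}) and Lemma
\ref{lem-weights}, in every metric on $\CC^3$ the mean $\bar s$ of $s(u,u')$
with respect to $\kappa\,d\mu\,d\mu$ is at least $\frac{13}{48}$. We shall find
a metric for which this fails. Let $\nu$ be the probability measure
$\nu(A)=\ip{A,1}/\|1\|^2$.

{\em Case 1: some plane has $\nu(O)>\frac23$.} Since
$\ip{O,Z}\ge\|O\|\|Z\|$, we get $\|O\|>2\|Z\|$. In particular the plane projects
isomorphically to $\CC^2$. Give it the metric centered for $O$, and let the
norm of a complementary vector tend to infinity. Then $s\to0$ on $O\times Z$,
and by (\ref{eqn-third})
\[
\limsup\bar s\le\frac{\|O\|^2/3+\|Z\|^2}{(\|O\|+\|Z\|)^2}\le\frac{13}{49},
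\]
because $2\le\|O\|/\|Z\|\le6$.

{\em Case 2: the set $A$ of lines lifting into some one-dimensional subspace
has $\nu(A)>\frac13$.} As $\|A\|=0$, its complement $A'$ has
$\|A'\|^2<\frac13\|1\|^2$. Shrinking the subspace makes $s\to0$ on $A\times A'$,
while on $A'\times A'$ the function $s$ tends to that of the two-dimensional
quotient. Consider the measure $\ip{\,\cdot\,,A'}$ on $A'$, pushed to the
projective line of this quotient. If no point has more than half of its mass,
Lemma \ref{lem-iso} and the signature of $\ip{\ ,\ }$ make the mean of $s$ over
$A'\times A'$ at most $\frac12+\varepsilon$. Otherwise there is a plane with
$O\supset A$ and $\|Z\|<\|O\setminus A\|\le6\|Z\|$. Degenerating the metric once
more makes that mean at most
\[
\frac{\|O\setminus A\|^2+\|Z\|^2}{(\|O\setminus A\|+\|Z\|)^2}+\varepsilon
\le\frac{37}{49}+\varepsilon .
\]
Either way we can achieve $\bar s\le\frac{37}{147}+\varepsilon<\frac{13}{48}$.

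{\em Case 3: neither holds.} Let $\mu$ be centered of mass one, with
expectation $\EE$. Put $A=P_u-I/3$ and $C_k=\EE(b_kA)$. By Lemma \ref{lem-iso} we
can make $\int A\,d\nu$ as small as we like, and we omit the resulting
arbitrarily small errors. By (\ref{eqn-kernel}) this condition reads
$\EE A=\EE(A\otimes\psi)\cdot\EE\psi$. Since
$1-|\EE\psi|^2=\|1\|^2\ge\pi/4$, we have $|\EE\psi|\le\frac12$. Therefore
\[
\iint(s-\tfrac13)\kappa\,d\mu\,d\mu
=|\EE A|^2-\gamma|C|^2-|\EE(A\otimes\psi)|^2\le-3|\EE A|^2-\gamma|C|^2 .
\]
The projection of $u$ is proportional to $v$. Hence there is a $3\times2$
matrix $J$, with $\tr JJ^*=1$, such that $\tr(P_uJ\overline{P_v}J^*)=0$ for all
lines. Taking expectations,
\[
0=\tfrac13+\tr(\EE A\,JJ^*)+\sum_k\tr(C_kJ\overline{\sigma_k}J^*).
\]
The traceless part of $JJ^*$ has squared norm at most $\frac23$. If
$J^*J=\frac12I+\sum h_k\sigma_k$, then
$|J\sigma_kJ^*|^2=\frac12+4h_k^2-2|h|^2$. The sum over all three $k$ is at most
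$\frac32$. The sum over the two real Pauli matrices, which are the only ones
that occur for $\alpha=1$, is at most $1$. In both cases the bound is
$\frac32\gamma$. By Cauchy--Schwarz,
$\frac19\le(\frac29+\frac32)(3|\EE A|^2+\gamma|C|^2)$. As $\|1\|\le1$, we obtain
$\bar s\le\frac13-\frac2{31}<\frac{13}{48}$.
\end{proof}

\section{The arrangement near a typical point}

In this section and the next, $S$ is an internal colored set of $N$ lines in
${}^*\CC^2$, where $N$ is an infinite hyperinteger. The {\em direction} of a
line now means the standard part of its direction. A {\em crossing} is an
ordered pair of distinct intersecting lines, located at their common point. We
give each crossing the mass $N^{-2}$. The {\em type} of a crossing of finite
multiplicity is the list of directions and colors of all lines through its
point, beginning with the given two. Let $m(p,r)$ be the number of lines that
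meet $B(p,r)$.

\begin{df}
A crossing, or its point $p$, is {\em proper} if $p$ is a finite mixed point of
finite multiplicity, the lines through $p$ have at least three directions, and
the coloring is admissible at all points infinitely close to $p$.
\end{df}

\subsection{Doubling}\hfill

\begin{lem}\label{lem-max}
{\rm(a)} For almost every crossing $(\ell,\ell')$ of finite multiplicity,
located at $p$, and every neighborhood of its type, there is $c>0$ such that
for all $r$ at least a proportion $c$ of the crossings in $B(p,r)$ have their
type in that neighborhood. The same holds among the crossings $(\ell,\cdot\,)$.

{\rm(b)} Let $E_1\supset E_2\supset\cdots$ be sets of crossings whose measures
tend to zero. For almost every crossing the proportion of $E_k$ in $B(p,r)$
tends to zero, uniformly over the balls with finitely many crossings.
\end{lem}
\begin{proof}
Let $E$ be internal. By the Besicovitch covering theorem, at most
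$C\varepsilon N^2$ members of $E$ are centers of a ball in which $E$ has
proportion less than $\varepsilon$. This holds in the plane, and also line by
line. Likewise, at most $C|E|/\varepsilon$ crossings are centers of a ball in
which $E$ has proportion greater than $\varepsilon$. For (a) apply the first
statement to a countable base of the space of types. For (b) apply the second
to internal supersets of the $E_k$.
\end{proof}

We shall use (b) for countably many sequences and discard the exceptional null
sets without further comment.

\begin{lem}\label{lem-doubling}
Consider the crossings that are proper, and those of finite multiplicity at
which two directions are each taken by at least two lines. For almost every
such crossing there is $K$ such that, for all $r>0$, we have
$m(p,2r)\le Km(p,r)$ and $B(p,r)$ contains at least $m(p,r)^2/K$ crossings. In
the proper case each line through $p$ is crossed within $B(p,r)$ by at least
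$m(p,r)/K$ lines.
\end{lem}
\begin{proof}
Let $\ell_i$ be the lines through $p$, with directions $v_i$. We may assume
Lemma \ref{lem-max}(a) for all pairs of them. Let $a_i(r)$ count the lines that
cross $\ell_i$ in $B(p,r)$. For $k\ne i$ a fixed proportion of these have
direction close to $v_k$. If $v_j\ne v_i,v_k$, following them to $\ell_j$ gives
\begin{equation}\label{eqn-transfer}
a_j\big((\rho+\varepsilon)r\big)\ge c_\varepsilon\,a_i(r),\qquad
\rho=|v_k\wedge v_i|/|v_k\wedge v_j| .
\end{equation}
We go from $\ell_i$ to $\ell_j$ and back so that the product of the two ratios
$\rho$ is less than one. If a direction is repeated, the hypotheses let us do
this with one ratio equal to zero. If there are five different directions, the
product can be the modulus of any of their cross-ratios. These moduli are not
all one, since $\CC$ does not contain four equidistant points. So some $a_i$ is
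doubling.

Every line is transversal to one of two given directions. Hence
$m(p,r)\le a_i(Cr)+a_j(Cr)$ for $v_i\ne v_j$, and by (\ref{eqn-transfer}) the
functions concerned are all comparable. Finally, $\asymp m(p,r)$ lines with
direction near $v_i$ meet $B(p,r)$, as do $\asymp m(p,r)$ with direction near
$v_j$. They cross each other in $B(p,Cr)$.
\end{proof}

\subsection{Blow-downs}\hfill

Fix a typical proper point $p$ and write $m(r)=m(p,r)$. The {\em neighborhood}
$\calN(p)$ is the union of the balls $B(p,r)$ with $m(r)$ finite. By doubling,
countably infinitely many lines meet it; we call them the lines of $\calN(p)$.
Almost surely every ball of standard radius about $p$ contains a set of
crossings of positive measure. So $\calN(p)$ is infinitely close to $p$, and the
coloring is admissible on it. By Lemma \ref{lem-max}(b) we may assume that
$\calN(p)$ contains no crossing from a given null set.

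Choose radii $r_j$ with $m(r_j)$ finite and tending to infinity. Rescale by
$x\mapsto(x-p)/r_j$ and take standard parts. Give each colored line the mass
$m(r_j)^{-1}$, and each crossing, together with its type, the mass
$m(r_j)^{-2}$. By doubling, a subsequence converges vaguely. We call the limit a
{\em blow-down}, and denote its measure on lines by $\lambda$.

\begin{prop}\label{prop-haar}
For almost every proper crossing there is $\alpha\in\{1,2\}$ such that every
blow-down has the following form. Its crossings have the distribution
$\sigma\otimes\tau$. Here $\tau$ is a probability measure on types, and $\sigma$
is Lebesgue measure on a real subspace $G$. If $\alpha=2$ then $G=\CC^2$. If
$\alpha=1$ then $G=\RR^2$ in suitable linear coordinates, and almost all lines
are real. The measure $\lambda$ is $G$-invariant, and the directions and types
form a model.

Any two blow-downs differ by a scalar of modulus one. In a suitable unit of
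length, $\calN(p)$ consists of the points at finite distance from $p$, and
$m(r)=r^{\alpha+o(1)}$ as $r\to\infty$ through standard values.
\end{prop}
\begin{proof}
{\em Step 1: type and position are independent.} Fix finitely many dyadic grids
such that every ball lies in a cube of comparable size from one of them. The
averages of a compactly supported continuous function of the type over the
cubes of one grid form a bounded martingale. Let $E_k$ be the set of crossings
that lie in two cubes, each with a finite number $\ge k$ of crossings, whose
averages differ by more than $\varepsilon$. By Doob's upcrossing inequality the
measure of $E_k$ tends to zero. Apply Lemma \ref{lem-max}(b) to these sets, for
countably many functions and $\varepsilon$. Apply it also to the sets of
crossings of finite multiplicity $\ge k$.

Enclose $B(p,Cr_j)$ in a comparable cube, from the same grid for all $j$ in a
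subsequence. This cube has $\asymp m(r_j)^2$ crossings. Their types converge in
law to a probability measure $\tau$ that depends only on the grid. Any subcube
with at least $\delta m(r_j)^2$ crossings contains a crossing outside $E_k$, for
a fixed large $k$. So it has the same limit law. Thus the limit has the form
$\sigma\otimes\tau$. The same is true if, keeping the masses, we rescale
arbitrary smaller balls inside $B(p,r_j)$. By Lemma \ref{lem-max}(a), the mixed
types with at least three directions have positive $\tau$-measure. By Lemma
\ref{lem-doubling} the origin is in the support of $\sigma$.

{\em Step 2: $\sigma$ is a Haar measure.} On pairs of different directions the
limit of the crossings is $\lambda\times\lambda$. Disintegrate $\lambda$ over
direction and color into measures $\lambda_v$ on the values of the covector $v$.
For almost all pairs of different directions, $\sigma$ is proportional to
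$\lambda_v\otimes\lambda_{v'}$ in the coordinates $(v,v')$. Take three such
directions, scaled so that $v''=v+v'$. Conditioning on the value $t$ of $v$
shows that $\lambda_{v''}$ is a fixed multiple of the translate of
$\lambda_{v'}$ by $t$, for every $t$ in the support of $\lambda_v$. So
$\lambda_{v'}$ is invariant under all differences of points of that support, and
conversely. Both are therefore Haar measures on cosets of one closed subgroup
$H\subset\CC$, and $\sigma$ is Haar measure on a coset of $G\cong H\times H$.
This also applies to the smaller balls of Step 1, whenever their limit is
nonzero.

{\em Step 3: $H$ is not discrete.} Otherwise $\sigma$ has an atom at $0$. By
Step 1 and Lemma \ref{lem-max}(b) there are then $K$ and $\delta$, and balls of
radius $o(r_j)$, containing $\delta m(r_j)^2$ proper crossings for which Lemma
\ref{lem-doubling} holds with the constant $K$. These crossings are not all at
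one point, since the multiplicities are tight. Rescale their set to diameter
one. The limit $\sigma'$ is a finite measure, so by Step 2 it is a point mass.
But by Lemma \ref{lem-doubling} the balls of radius $\frac13$ about two points
realizing the diameter both keep positive mass. This is a contradiction.

{\em Step 4.} It follows that $\lambda$ has no atoms. Two crossing lines with
the same limiting direction have the same limit, so such crossings have measure
zero. If $H$ is a real line or $\CC$, the Jacobian of $(v,v')$ on $G$ is
$|v\wedge v'|^\alpha$. This gives (\ref{eqn-model}), and so we have a model. If
$H\cong\RR\times\ZZ$, all directions are real with respect to the identity
component of $G$. Rescaling further gives a blow-down with $H=\CC$ whose
directions lie on a circle, contrary to Remark \ref{rem-circle}.

Thus, for $m(r)$ large and finite, $m(2r)/m(r)$ and $m(4r)/m(2r)$ are both close
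to $2$ or both close to $4$. This shows that $\alpha$ is constant and proves the
last assertion. In the same way $\tau$ is constant: it has only finitely many
possible values and does not change from $r$ to $2r$. As there are at least
three directions, $\tau$ determines $G$ up to a scalar of modulus one, and then
it determines $\lambda$.
\end{proof}

We use this unit of length from now on, with $p$ as the origin.

\begin{rem}\label{rem-rich}
Each line $\ell$ of $\calN(p)$ has at least $c_\ell\,m(r)$ mixed points in $B_r$
for large standard $r$. Indeed, by the proposition $\asymp m(r)$ lines cross
$\ell$ in $B_r$, some of them of another color. Apply Lemma \ref{lem-max}(a) to
one such mixed crossing.
\end{rem}

\subsection{Propagation}\hfill

Before passing to a blow-down we may attach to the lines arbitrary labels from
a compact space, depending on $j$. Disintegration over $x\in G$ then gives, for
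almost every $x$, a model $(\mu_x,\theta_x)$ of labelled lines through $x$. Its
unlabelled part does not depend on $x$.

In the next lemma we consider either one labelled blow-down, with $\Omega=G$, or
the disjoint union of two, with $\Omega=G\cap B_{10}$. In the latter case the
second is multiplied by a constant in $[\frac12,2]$ and moved by a projective
map that is $\eta$-close to the identity and carries its space $G$ to that of
the first. Then $\mu_x$ is the sum of the two measures of lines through $x$, and
$\ip{\ ,\ }_x$ is the corresponding form.

\begin{lem}\label{lem-prop}
There is $\eta>0$, depending only on $p$, with the following property. Let $Z$
be a set of labelled lines, and let $n_Z$ count the members of a tuple in $Z$.
Suppose that
\begin{enumerate}
\item the lines of $Z$ that meet $B_1$ have measure at most $2\eta$;
\item at almost every $x\in\Omega$ each of the blow-downs satisfies
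$\Mix[n_Z^2]\le2\ip{Z,Z}_x$.
\end{enumerate}
Then almost no line that meets $\Omega$ belongs to $Z$.
\end{lem}
Note that (2) holds if mixed points on a line of $Z$ lie on a second line of
$Z$, apart from a negligible set of points.
\begin{proof}
Suppose that $z=\mu_x(Z)>0$, and use the blow-down that has the larger share of
$z$. Every line crosses other colors at a rate bounded below. Hence
\[
cz\le\Mix[n_Zm]\le\Mix[n_Z^2]^{1/2}\Mix[m^2\,1_{n_Z>0}]^{1/2}
\le Cz\,\Mix[m^2\,1_{n_Z>0}]^{1/2}.
\]
Since $m^2$ is integrable, the mixed tuples with $n_Z>0$ have measure bounded
below. By (2), $\ip{Z,Z}_x\ge c_0$ for a constant $c_0>0$. So this inequality
holds almost everywhere outside $X=\{x\in\Omega:\mu_x(Z)=0\}$. If $\eta$ is
small, (1) shows that $X$ has positive measure. By Fubini, almost every line of
$Z$ meets $X$ in a null set.

Let $B$ be a ball of radius $\rho$ in $G$ with $2B\subset\Omega$, and suppose
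that $X$ fills all but a proportion $\varepsilon$ of it. Fix a small $\delta$ and
put $\delta'=\delta^2/10$. The lines of $Z$ that meet $(1-\delta')B$ have measure
at most $C_\delta\varepsilon\rho^\alpha$. Let $\ell$ meet $(1+\delta')B$, and let
$I\subset\ell$ be the piece of radius $\delta'\rho$ about its point nearest to
the center. A line that crosses $I$ at an angle $\ge\delta$ meets
$(1-\delta')B$. Pairs of lines at smaller angles to $\ell$ contribute
$O(\delta^\alpha)$ to $\ip{Z,Z}_x$. So the average of $\ip{Z,Z}_x$ over $I$ is
$O(\delta^\alpha)+C'_\delta\varepsilon$. For suitable $\delta$ and $\varepsilon$
this is less than $c_0$. Almost every such $\ell$ therefore meets $X$ in a set
of positive measure and is not in $Z$. Hence $X$ contains almost all of
$(1+\delta')B$.

Start at a density point of $X$. As $\Omega$ is connected, repeating this step
shows that $X$ has full measure.
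\end{proof}

\section{Rigidity and periodicity}

\subsection{Infinitesimal deformations}\hfill

Let $f_\ell$ be an equation of $\ell$ with unit gradient. A {\em deformation} of
$\calN(p)$ assigns to each of its lines an affine function $\dot f_\ell$ on
$\ell$, with coefficients in ${}^*\CC$, subject to the following condition. For
each intersection point $q\in\calN(p)$ there is a vector $\xi_q$ such that
$\dot f_\ell(q)=df_\ell(\xi_q)$ for all $\ell\ni q$. Projective vector fields
give the {\em trivial} deformations.

\begin{lem}\label{lem-rigid}
For almost every proper crossing, all deformations of $\calN(p)$ are trivial.
\end{lem}
\begin{proof}
Fix a deformation. For standard $r$ let $D(r)$ be the least hyperreal $D\ge0$
such that, after subtracting some trivial deformation, $|\dot f_\ell|\le D$ on
$\ell\cap B_{2r}$ for all but $\eta\,m(r)$ of the lines meeting $B_r$.

Suppose that $D(r_j)>0$ for some $r_j\to\infty$. Subtract the optimal trivial
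deformation and label $\ell$ by the function
$x\mapsto\dot f_\ell(r_jx)/D(r_j)$. We regard this label as a point of the
projective completion of the space of affine functions on $\ell$. Pass to a
blow-down, and let $Z$ be the set of lines whose label is at infinity. If a
tuple at $x$ has two finite labels, then each of its infinite labels vanishes
at $x$. A nonzero affine function has at most one zero, so almost no tuple has
both two finite labels and an infinite one. By Lemma \ref{lem-prop}, $Z$ is
null.

Now apply Proposition \ref{prop-linear} to the lifts $(df_\ell,\dot f_\ell(x))$.
It gives a measurable map $\xi\colon G\to\CC^2$ with
$\dot f_\ell(x)=df_\ell(\xi(x))$ almost everywhere. So for almost every
direction $v$ the function $g_v=v(\xi)$ is complex affine on almost all lines of
that direction.

We claim that $\xi$ is a projective vector field. Three of the functions
satisfy a linear relation. Hence $g_v$ is killed by second differences along
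its own direction, and by products of second differences along the two others.
Write $g_v=a(v)+b(v)v'$ in coordinates $(v,v')$. Then all differences of
sufficiently high order of $b$, and next of $a$, vanish. By Fr\'echet's theorem
these measurable functions are polynomials in the real coordinates, and so is
$\xi$. Let $e$ run through the tangent vectors of the directions that occur. If
$\alpha=2$, the sesquilinear expression $e\wedge\bar\partial_e\xi$ vanishes for
these $e$. By Remark \ref{rem-circle} it vanishes identically, so $\xi$ is
holomorphic. In both cases the cubic form $e\wedge\partial_e^2\xi$ has at least
five zeros in $\PP^1$ and is therefore zero. This is the equation of projective
vector fields.

Subtracting $\xi$, suitably rescaled, shows that $D(r_j)\le D(r_j)/2$ for large
$j$, which is absurd. So $D(r)=0$ for all large $r$.

Thus the deformation agrees exactly with a trivial one, $\pi_r$, on all but
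$\eta\,m(r)$ of the lines meeting $B_r$. If it disagrees on $\ell$, then all but
at most one of the mixed points of $\ell$ lie on another line where it
disagrees. By Lemma \ref{lem-prop} only $o(m(r))$ such lines meet $B_{2r}$.
Hence $\pi_r=\pi_{2r}$ for large $r$. By Remark \ref{rem-rich} there is no line
on which the deformation disagrees with this field.
\end{proof}

\subsection{Symmetries}\hfill

Let $\tilde\Gamma$ be the group of projective maps that permute the lines of
$\calN(p)$, preserve their colors, and have an invertible affine map as
standard part. Fix a metric for vague convergence. A proper point $q$ is
{\em $(M,\varepsilon)$-regular} if each rescaling about $q$ with
$M\le m(q,r)<\infty$ is $\varepsilon$-close to a blow-down. Given $\varepsilon$,
almost every proper crossing is regular for some $M$. The points of $\calN(p)$
have the same blow-downs as $p$.

\begin{lem}\label{lem-continue}
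There is $\varepsilon>0$ with the following property. Let $q,q'\in\calN(p)$ be
$(M,\varepsilon)$-regular, and let $1/\varepsilon\le M\le m(q,r)=m(q',r')<\infty$.
Let $g$ be a projective map that takes the colored lines meeting $B(q,r)$ to
those meeting $B(q',r')$. Suppose that $g$ is $\varepsilon$-close to the identity
when both balls are rescaled to $B_1$. Then $g\in\tilde\Gamma$.
\end{lem}
\begin{proof}
Regularity makes the number of lines grow geometrically from the radii $r,r'$
on, so $r\asymp r'\asymp1$. In the rescaled coordinates write
$g(x)=(Ax+b)/(1+c\cdot x)$. Let $Z$ be the set of lines at which $S$ and $gS$
differ. For $t=1,2,4,\dots$ let $\phi(t)$ be the larger of
\[
|A-I|+|b|/t+t|c|\qquad\text{and}\qquad
\#\{\ell\in Z:\ell\cap B_t\ne\emptyset\}/m(q',tr') .
\]
We claim that, for small $\varepsilon$, $\phi(t)\le\eta$ for all standard $t$.

If not, take counterexamples with $\varepsilon\to0$. Then $\phi(1)\to0$, so there
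are $t$ with $\phi(t)\le\eta<\phi(2t)$. Rescale by $t$ and pass to the limit. We
get two blow-downs, of which the second is moved by a map
$x\mapsto x/(1+c_\infty\cdot x)$. They share most of the lines meeting $B_1$, so
they have the same $G$. By (B), Lemma \ref{lem-prop} applies, and they agree on
$\Omega$. The limit map thus multiplies Lebesgue measure by a constant, which
forces $c_\infty=0$. But then $\phi(2t)\to0$, a contradiction.

The claim shows that $c$ is infinitesimal. Now keep $g$ fixed and let
$t\to\infty$. By Lemma \ref{lem-prop} only $o(m(t))$ lines of $Z$ meet $B_t$. By
(B) and Remark \ref{rem-rich}, no line of $Z$ meets $\calN(p)$.
\end{proof}

\begin{prop}\label{prop-periodic}
For almost every proper crossing there are a line $L$ at infinite distance from
$p$ and a subgroup $\Gamma\cong\ZZ^{2\alpha}$ of $\tilde\Gamma$ with the following
properties.
\begin{enumerate}
\item $\Gamma$ acts on the affine plane $\PP^2\setminus L$ by translations.
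\item The lines of $\calN(p)$ form finitely many orbits, and each has a
stabilizer of rank $\alpha$.
\item If $\alpha=2$, the standard part of $\Gamma$ is a lattice in $\CC^2$. If
$\alpha=1$, there are affine coordinates on $\PP^2\setminus L$ in which
$\Gamma=\ZZ^2$ and all lines of $\calN(p)$ have standard rational equations.
\end{enumerate}
\end{prop}
\begin{proof}
The {\em $M$-patch} of a proper point $q$ is the list of lines meeting the
smallest ball about $q$ with $m(q,r)\ge M$. By Lemma \ref{lem-rigid} and
saturation, for almost every $q$ there is a finite $M'$ such that each
infinitesimal deformation of the $M'$ nearest lines that preserves their
concurrent triples is trivial on the patch.

For given $M'$ and given length of the patch, the lists of $M'$ lines with this
property form a constructible set. We only need patches that contain four lines
in general position. Divide the set into finitely many smooth connected pieces
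with constant incidences. Tangent vectors to a piece are deformations. So the
projective class of the patch has zero differential and is constant on each
piece. Thus only finitely many classes occur.

Take $\varepsilon$ from Lemma \ref{lem-continue}. By Lemma \ref{lem-max} we can
fix $M\ge1/\varepsilon$ and then $M'$ so that, in every large ball $B_r$, a fixed
proportion of the crossings are $(M,\varepsilon)$-regular and have the above
property. Sort them into finitely many classes according to the projective
class of the patch, its colors, and its approximate position after rescaling.
Regular patches contain four lines that are uniformly in general position. So if
the sorting is fine enough, Lemma \ref{lem-continue} applies to any two members
of a class. Consequently some $\tilde\Gamma$-orbit contains $\asymp m(r)^2$
crossings in $B_r$ for arbitrarily large $r$.

The linear parts of $\tilde\Gamma$ preserve the distribution of directions under
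$\tau$. Its support has more than two points, so they form a relatively compact
subgroup of $PGL_2$. Thus the standard parts are similarities of some Hermitian
metric. None is a contraction, because only finitely many lines meet a ball. So
they are isometries. An element is determined by the images of four lines, so
the action is proper and has finite kernel.

By Bieberbach's theorem \cite[\S5.4]{Ra}, a free abelian subgroup $\Gamma$ of
finite index acts as a lattice of translations on some real affine subspace
$V$. Orbits stay at bounded distance from $V$. By the count above,
$\dim V=2\alpha$ and $V$ is parallel to the space $G$ of a blow-down. As $G$
spans $\CC^2$, the standard parts of $\Gamma$ are translations of $\CC^2$.

Only $r^{\alpha+o(1)}$ lines meet $B_r$. So the stabilizer of a line $\ell$ has
rank at least $\alpha$. A nontrivial element of it fixes the infinitely many
lines of $\Gamma\ell$. It is therefore a perspectivity, whose center is fixed by
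$\Gamma$ and lies on all these lines. Five different directions give five
different centers, all at infinite distance. A perspectivity fixes no point off
its axis other than its center. Hence any four of the centers are collinear,
and all five lie on one line $L$. So $\Gamma$ fixes $L$ pointwise. It is
commutative and contains nontrivial translations of $\PP^2\setminus L$, which
proves (1). The stabilizers of non-parallel lines intersect trivially, so their
rank is exactly $\alpha$. For $\alpha=2$ the number of orbits is finite because
the action is cocompact.

Let $\alpha=1$, and choose coordinates with $\Gamma=\ZZ^2$ and $p=0$. Each line
has an equation $v(x)=t_\ell$ with $v$ integral. For any $\QQ$-linear map
$\varphi\colon{}^*\CC\to\QQ$ with $\varphi(1)=0$, the constants $\varphi(t_\ell)$
form a deformation. By Lemma \ref{lem-rigid} it comes from a projective vector
field. That field vanishes at the five centers and at $p$, and it is
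$\Gamma$-invariant. So it is zero. Hence all $t_\ell$ are rational, and again
there are finitely many orbits.
\end{proof}

\section{Proof of the theorem}

Assume that Theorem \ref{thm-main} is false. An ultraproduct of counterexamples
is a hyperfinite arrangement $\calA$ with an infinite number $d$ of lines. We
color it as in Lemma \ref{lem-color}.

\subsection{Existence of proper crossings}\hfill

\begin{lem}\label{lem-exist}
In suitable internal affine coordinates the proper crossings of $\calA$ have
positive measure.
\end{lem}
\begin{proof}
Given a Hermitian metric on linear forms, call a mixed point {\em bad} if its
multiplicity is infinite, or if all its lines except at most one are infinitely
close to each other. We first find a metric in which the crossings at the other
mixed points have positive measure. Sums below run over the mixed points.

Suppose that no color has more than $d/2$ lines. The first two paragraphs of the
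proof of Lemma \ref{lem-weights}, applied to the form
$\ip{f,g}=(\sum_\ell f)(\sum_\ell g)$, give $\sum m^2\ge d^2$. For any point $P$,
take a line not through $P$ and count the lines at its mixed points. This gives
$d-m_P\ge3(m_P-d/2)$, so $m_P\le2d/3$. By Lemma \ref{lem-iso} there is a metric
in which the sum of $s$ over all ordered pairs of lines is $(\frac13+o(1))d^2$.
A bad point contributes at least $m^2/2-m$ if $m$ is infinite, and
$(m-1)(m-2)-o(1)$ if not. Both are at least $(\frac{12}{25}-o(1))m^2$. So the bad
points cannot account for almost all of $\sum m^2$.

Suppose next that a color class $T$ is larger than its complement $R$. Give
weight $x=|R|/|T|$ to the lines of $T$ and weight $1$ to the others. The total
weight is $2|R|\ge4$. Let $P$ be a point. By (A) some line of $R$ misses $P$.
Each line of $T$ through $P$ meets it on a further line of $R$ that misses $P$.
So the lines through $P$ have at most half of the total weight. By Lemma
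\ref{lem-iso} the weighted sum of $s$ can be made $(\frac43+o(1))|R|^2$.

Use $a,k,h$ as in Lemma \ref{lem-weights}, with $W=h+k$. By (\ref{eqn-frame}) a
bad point contributes at least $W^2/2-k-o(W^2)$. Indeed, $xh=o(W^2)$ if $m$ is
infinite, and otherwise the last term of (\ref{eqn-frame}) is, up to an
infinitesimal, at least $(W-2)^2/2\ge xh$. If $x$ is infinitesimal, the same
bound holds at every mixed point. Normalize the color of $T$ to $0$. At a point
with $k=2$ the two lines of $R$ have opposite colors, so
$\sum_{k=2}k\le|R|^2/2$. Writing $\sum k^2=u|R|^2$, we get
$\sum k\le(u/3+1/6)|R|^2$. Also $\sum hk=|R|^2$ and so $\sum h^2\ge|R|^2/u$.
Therefore
\[
\sum\big(W^2/2-k\big)\ge\Big(\frac56+\frac1{2u}+\frac u6\Big)|R|^2
\ge\frac75|R|^2 .
\]
Since $\sum W^2=O(|R|^2)$ and $\frac75>\frac43$, the weight $x$ is not
infinitesimal, and again the points that are not bad have positive measure.

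Choose an affine chart in which a set of these points of positive measure is
finite. We are done unless almost all of them have exactly two directions, each
taken at least twice. In that case select internally $\asymp d^2$ such points,
in a bounded region and with a common constant in Lemma \ref{lem-doubling}. At
each select lines $\ell,\ell'$ of the same direction and a line $\ell''$ at an
angle $\ge\delta$ to them. These triples are edge-disjoint triangles of a
tripartite graph. By the triangle removal lemma \cite{RS} the graph has
$\asymp d^3$ triangles $(\ell,\ell',\ell'')$.

The vertices $q_1=\ell\cap\ell'$, $q_2=\ell\cap\ell''$, $q_3=\ell'\cap\ell''$ of
such a triangle are selected points. For at least half of the triangles, $\ell'$
is not among the $cd$ lines nearest to $q_2$. Let $\rho=|q_2-q_i|$ with $i=1$ or
$3$. By Lemma \ref{lem-doubling} the balls of radius $\rho/3$ about $q_2$ and
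$q_i$ then each contain $\asymp d^2$ crossings. So two independent random
crossings have distance between $\rho/3$ and $2\rho$ with probability bounded
below. Up to bounded factors this leaves finitely many possibilities for
$\rho$. The angle between $\ell$ and $\ell'$ is $\asymp|q_2-q_3|/|q_2-q_1|$.
Hence there is one hyperreal $\omega>0$ such that $\asymp d^2$ of the selected
pairs $(\ell,\ell')$ make an angle $\asymp\omega$.

Counting paths of length two among these pairs, we find a line $\ell_0$ such
that $\asymp d^2$ of them are within $O(\omega)$ of $\ell_0$. Stretch the plane by
$1/\omega$ orthogonally to $\ell_0$. The corresponding points stay finite, and
$\ell,\ell',\ell''$ acquire three different directions.
\end{proof}

Fix a proper point $p$ for which Lemma \ref{lem-doubling} and Proposition
\ref{prop-periodic} hold.

\subsection{The case $\alpha=1$}\hfill

The lines of $\calN(p)$ form a standard $\ZZ^2$-periodic rational arrangement.
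Its image in the torus $\CC^2/\ZZ^2$ is a finite set of translated subtori $C_i$.
Let $V$ be their complement and $\tilde V\subset\CC^2$ its preimage. A fifth root
of an equation of $\bigcup C_i$ defines a local system with monodromy $\zeta$
around each $C_i$.

Restrict the action of Lemma \ref{lem-color} to the balls of standard radius
about $p$. On each of them we get a twisted cohomology class that is nonzero
near $p$. The local twisted homology at $p$ has finite dimension, so it has
nonzero image in the direct limit. Hence the dual local system has $H_1\ne0$ on
$\tilde V$. This is a finitely generated $\CC[\ZZ^2]$-module, and $H_0=0$.
Passing to a simple quotient, we find a rank one local system $\calL$ on $V$,
with monodromy $\zeta$ around each $C_i$, such that $H^1(V,\calL)\ne0$. The
characters with $H^1\ne0$ form a finite union of torsion translates of subtori
\cite{BW}. So we may take $\calL$ of finite order.

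Let $Y_0$ be the complete toric surface whose rays are spanned by the directions
of the $C_i$ and their negatives. Resolve it torically, and blow up the points of
the torus whose multiplicity is divisible by five. Call the result $Y$, and let
$D\subset Y$ be the strict transform of $\sum C_i$. Before the blow-ups the
closures of the $C_i$ have self-intersection zero and do not meet on the
boundary. Thus, summing over the intersection points in the torus,
\begin{equation}\label{eqn-square}
D^2=\sum_{5\nmid m}m(m-1)-\sum_{5\mid m}m .
\end{equation}

Near every point of $D$ the local first cohomology of $\calL$ vanishes, because
a central element of the local group acts nontrivially. Let $X\to Y$ be a smooth
equivariant projective model of the cyclic cover that trivializes $\calL$. A
nonzero class in $H^1(V,\calL)$ can then have residues only along curves of $X$
whose image misses $D$. Those boundary curves are contracted in $Y_0$, so their
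classes are independent and the residues vanish. The class therefore extends to
$X$. One of its Hodge components, conjugated if necessary, is a nonzero
holomorphic $1$-form $\beta$ belonging to $\calL$ or $\calL^{-1}$.

The form $\beta$ restricts to zero on the curves over the generic points of $D$,
since inertia fixes them pointwise and acts nontrivially on $\beta$. By the local
vanishing it is exact near each curve contracted to a point of $D$, so it
restricts to zero on these too. Thus the nonzero class $i\beta\wedge\bar\beta$
has square zero and is orthogonal to the pullback of $D$. By the Hodge index
theorem, $D^2\le0$.

Now draw a graph in $\RR^2$. Its vertices are the points of multiplicity
divisible by five, and its edges join consecutive vertices along the lines. A
drawn simple graph with $v$ vertices has at most $3v$ edges if no edges cross,
and at most $4v$ if each edge is crossed at most once \cite{PT}. Deleting edges
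one at a time shows that a drawing with $e$ edges has at least $2e-7v$ crossing
pairs. Apply this to a large square. Per fundamental domain we have
$e=\sum_{5\mid m}m\ge5v>0$. Therefore
\[
\sum_{5\nmid m}m(m-1)\ge2(2e-7v)\ge\tfrac65e .
\]
By (\ref{eqn-square}), $D^2>0$. So the case $\alpha=1$ does not occur.

\subsection{The case $\alpha=2$}\hfill

Let $\calC$ be the internal periodic colored arrangement generated from the lines
of $\calN(p)$ by the hyperinteger combinations of a basis
$\gamma_1,\dots,\gamma_4$ of $\Gamma$. Its lines accumulate at $L$, whereas
$\calA$ is hyperfinite. Let $R$ be the infimum of the distances from $p$ to the
lines at which $\calA$ and $\calC$ differ. Then $R$ is infinite and at most the
distance $R_L$ from $p$ to $L$. By Lemma \ref{lem-doubling},
$m(2R)\asymp m(R/2)\asymp R^2$.

Move $L$ to infinity by the projective map that is tangent to the identity at
$p$. The ratio $R/R_L$ is not infinitely close to $1$. Otherwise the image of the
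open ball of radius $R$ would meet infinitely more than $R^2$ lines of $\calC$,
all of them in $\calA$. So the image of $B_R$ is an ellipsoid with axes
$\asymp R$. After a linear change of bounded distortion we have a ball $B$ of
radius $\asymp R$ such that:
\begin{itemize}
\item $\calA$ and $\calC$ agree on the lines meeting the interior of $B$, and
differ at some line $\ell_*$ tangent to $B$;
\item for small $\varepsilon$, the set $S$ of lines of $\calA$ that meet
$(1+5\varepsilon)B$ has $\asymp R^2$ members.
\end{itemize}

For a line $\ell$ that meets $(1+3\varepsilon)B$, let $I_\ell\subset\ell$ be the
disk about its point nearest to the center of $B$, with $\varepsilon$ times the
radius of $B$. For some fixed $\delta$, all directions of $\calC$ but at most one
make an angle $\ge\delta$ with $\ell$. If $\varepsilon$ is small, the lines of
these directions that meet $I_\ell$ also meet $(1-\varepsilon)B$, and so they
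belong to $\calA$. Whichever color $\ell$ has, by (A) we can choose two of these
directions, $P$ and $P'$, so that $\asymp R^2$ lines of direction $P$ and of
another color cross $I_\ell$. We view $P,P'$ as points of $L$.

\begin{lem}\label{lem-comm}
For almost every $\ell\in S$ that meets $(1+3\varepsilon)B$, there is a subgroup
of finite index in $\Gamma$ that translates $\ell$ into lines of $\calA$ of the
same color.
\end{lem}
\begin{proof}
Suppose that this fails for an internal set $E$ of $\asymp R^2$ lines, all with
the same $P$ and $P'$. Take coordinates $(t,z)$ in which $B$ is the unit ball and
$P$ is vertical. On each $I_\ell$, $\ell\in E$, there are $\asymp R^2$ mixed points
on vertical lines of $\calC$. We keep at least half of them, of bounded
multiplicity, and choose a third line $\ell'$ through each. A line at an angle
$\le\delta'$ to the vertical meets only $O(\delta'^2R^2)$ vertical lines of
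$\calC$ in the region. So we may assume that all $\ell'$ have bounded slope.

The pairs $(\ell,\ell')$ form a bipartite graph with $O(R^2)$ vertices and
$\asymp R^4$ edges. Pass to a nonempty subgraph with all degrees at least
$2cR^2$. Identify the line $z=a+bt$ with the point $(a,b)$. Let $\omega=O(1)$ be
the radius of a smallest ball containing $cR^2$ vertices, and let $\ell_0$ be its
center. Each of these vertices has at least $cR^2$ neighbors at distance more than
$\omega/2$. A line at distance $\ge C\omega$ from $\ell_0$ can meet the lines of
this ball, at bounded $t$, only over a disk of radius $O(1/C)$. It is therefore
adjacent to $O(R^2/C^2)$ of them. So for large $C$ there are $\asymp R^4$ edges
whose ends are within $C\omega$ of $\ell_0$ and at least $\omega/2$ apart. Stretch
the plane vertically by $1/\omega$ away from $\ell_0$. These edges become proper
crossings of $S$.

Apply Proposition \ref{prop-periodic} to $S$ at a typical one of them, located at
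$q\in\ell$ with $\ell\in E$. We get $L_q$ and $\Gamma_q$. For standard $\rho$, each
point of $\ell$ is within $\rho/R$ of $O(\rho^2)$ of the chosen points. So by
averaging we may assume that only finitely many lines cross $\ell$ within
$\rho/R$ of $q$. By the last assertion of Lemma \ref{lem-doubling}, $\calN(q)$
contains these disks. Its lines therefore include a whole $\Gamma$-orbit through
$P$ and one through $P'$.

The lines of $\calN(q)$ pass through finitely many points of $L_q$. Hence
$P,P'\in L_q$ and $L_q=L$. Let $v,v'$ be covectors of the directions $P,P'$. As
$\Gamma_q$ has finitely many orbits, $v(\Gamma_q)$ contains a subgroup of finite
index of $v(\Gamma)$, and likewise for $v'$. The two stabilizers generate a
subgroup of finite index in $\Gamma_q$, so $\Gamma_q$ has finite index in
$v(\Gamma_q)\times v'(\Gamma_q)$. Thus $\Gamma_q$ contains a subgroup of finite
index of $\Gamma$. This contradicts $\ell\in E$.
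\end{proof}

By the lemma and overspill there is an infinite $k$ with $k!=o(R)$ such that the
following holds for each translation $g=\pm k!\,\gamma_i$: the arrangements
$\calA$ and $g\calA$ differ at only $o(R^2)$ of the lines that meet
$(1+2\varepsilon)B$. Suppose that they differ at a line $\ell$ meeting
$(1+\varepsilon)B$. In an arrangement containing $\ell$, the disk $I_\ell$ has
$\asymp R^2$ mixed points. By (B) they then differ at $\asymp R^2$ further lines
that meet $(1+2\varepsilon)B$, which is impossible. So $\calA$ and $g\calA$ agree
on all lines meeting $(1+\varepsilon)B$.

One of the translations $g$ moves $\ell_*$ into the interior of $B$. Then $\calA$
and $\calC$ agree at $g\ell_*$. Since $g\calC=\calC$, they also agree at $\ell_*$.
This contradiction proves Theorem \ref{thm-main}.\qed

\section{Remarks and problems}

The ultraproduct gives no bound for $d_0$, and the method says nothing about
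small arrangements.

\begin{prob}
Make $d_0$ explicit, and exclude the order five below it.
\end{prob}

The orders two and four occur for the Hesse arrangement. They lead to colorings
by $\FF_2$, whose mixed points need only have multiplicity four. The constant
$\frac3{10}$ in the proof of Lemma \ref{lem-weights} then drops to $\frac14$, which
is too small for Proposition \ref{prop-linear}. The crossing count of Subsection
5.2 fails as well. So we do not settle the following question, nor whether the
intersection lattice determines $H^1(F,\CC)$.

\begin{prob}
Do the orders two and four occur for only finitely many lattices of rank at least
three?
\end{prob}

\end{document}
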